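\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\ttau}{\tilde\tau}

\begin{document}

\begin{center}
{\large\bf Multiscale expansions of cubic discretizations of the\\ nonlinear Schr\"odinger equation, and\\ the termination of the integrability test}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Santini applied the Degasperis--Procesi (DP) test, in the regime of small lattice spacing $\eps$, to a 10-parameter family of discrete nonlinear Schr\"odinger equations. He reached $O(\eps^4)$ and found several candidates for new integrable lattices. We determine the outcome of the test at all orders. i) If the continuous limit is nonlinear, only the Ablowitz--Ladik (AL) lattice passes at $O(\eps^6)$. ii) If the limit is linear, every nonlinear member fails first at $O(\eps^4)$, $O(\eps^6)$, $O(\eps^8)$ or $O(\eps^{12})$, according to explicit linear conditions. iii) Among real, isotropic, gauge invariant cubic nonlinearities of any finite range $R$, only the AL one admits a higher symmetry, and the test detects this at an order growing linearly with $R$. In particular, none of the candidates has a higher symmetry.
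\end{abstract}

\section{Introduction}

An asymptotic integrability test is an infinite list of necessary conditions, of which only the first few can usually be computed. If a difference equation satisfies those few, one would like to know whether it is integrable and, if it is not, at which order the obstruction appears. We answer both questions for the lattices
\begin{equation}\label{lat}
i\psi_{n,t}+\eps^{-2}\Delta\psi_n+F=0,\qquad
F=\sum_{|\alpha|,|\beta|,|\gamma|\le R}F_{\alpha\beta\gamma}\,\psi_{n+\alpha}\psi_{n+\beta}\bar\psi_{n+\gamma},
\end{equation}
where $\Delta\psi_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$ and the coefficients $F_{\alpha\beta\gamma}=F_{\beta\alpha\gamma}=F_{-\alpha,-\beta,-\gamma}$ are real. Their continuous limit is the nonlinear Schr\"odinger (NLS) equation $iu_t+u_{xx}+2c|u|^2u=0$, with $2c=\sum F_{\alpha\beta\gamma}$. They include the integrable AL lattice \cite{AL}, $F=c|\psi_n|^2(\psi_{n+1}+\psi_{n-1})$. We regard $F=0$ as the AL lattice with $c=0$.

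The argument has three steps.\\
1) We show that the DP test at $O(\eps^{2N})$ forces a single function, the six-wave amplitude of the lattice, to vanish to order $2N$ at zero wave numbers.\\
2) We compute this function in closed form on two surfaces, and read the obstructions off its Taylor coefficients.\\
3) We exclude interactions beyond nearest neighbours by sending one wave number to complex infinity.

Let us recall the earlier work. The all-order multiscale expansion is due to Degasperis, Manakov and Santini \cite{DMS}, and the test to Degasperis and Procesi \cite{DP}; a related theory of obstacles is in \cite{KM}. Levi, Petrera and Scimiterna \cite{LPS} used the test to exclude the on-site nonlinearity. The closest work is that of Santini \cite{S}, who treated the case $R=1$, a 10-parameter family studied in \cite{Peli}. He found the conditions for passing at $O(\eps^2)$ and $O(\eps^4)$. He proposed two surviving lattices (\cite{S}, equations (12), (13)) as candidates for S-integrability, i.e.\ solvability by a spectral transform, and a 6-parameter family with $c=0$ (\cite{S}, equation (11)) as a candidate for C-integrability, i.e.\ linearizability.

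The use of resonant amplitudes as obstructions goes back to Zakharov and Schulman \cite{ZS}; see \cite{SY} for a recent six-wave application. The divisibility arguments of \S2 and \S3.1 belong to the symbolic method of Sanders and Wang \cite{SW}, developed for scalar lattices in \cite{MNW}. Step 3) is similar in spirit to the high energy limit used for relativistic fields in \cite{G}.

To state the results, we introduce the symbol of the nonlinearity,
\[
T(k_1,k_2;q)=\tfrac12\sum F_{\alpha\beta\gamma}\exp i(\alpha k_1+\beta k_2-\gamma q),
\]
which is real, even, and symmetric in $k_1,k_2$. Put $e(k)=2-2\cos k$ and $s(k)=\sin k$. For $R=1$, with subscripts $1,2,q$ denoting the arguments $k_1,k_2,q$,
\begin{equation}\label{T}
\begin{aligned}
T={}&c+b_1(e_1+e_2)+b_2s_1s_2+b_3s_q(s_1+s_2)+b_4e_q\\
&+d_1e_1e_2+d_2s_q(s_1e_2+e_1s_2)+d_3e_q(e_1+e_2)+d_4e_qs_1s_2+he_1e_2e_q .
\end{aligned}
\end{equation}
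These ten coefficients are linear coordinates on the family; the Appendix relates them to the $a_j$ of \cite{S}. We abbreviate
\[
b=b_1+\tfrac c4,\qquad d=d_1+d_2+d_3,\qquad \hat h=h-\tfrac14d_2,\qquad \Lambda=b+b_2+b_3+2b_4 .
\]
The AL lattice has $T=c\,(1-\frac14(e_1+e_2))$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $R=1$. The AL lattice passes the DP test at all orders. Every other lattice (\ref{lat}) fails for the first time at the following order, where $Q_1,\dots,Q_5$ are the quadratic forms (\ref{Q}).}
\[
\begin{array}{l|l|c}
c\ne0&\Lambda\ne0&\eps^2\\
&\Lambda=0,\ \text{some }Q_j\ne0&\eps^4\\
&\Lambda=Q_1=\dots=Q_5=0&\eps^6\\ \hline
c=0&(b_1+b_2,\,b_3,\,b_4)\ne0&\eps^4\\
&b_1=-b_2\ne0,\ b_3=b_4=0&\eps^6\\
&\text{all }b_j=0,\ \text{some }d_j\ne0&\eps^8\\
&\text{all }b_j=d_j=0,\ h\ne0&\eps^{12}
\end{array}
\]
The entries $\eps^2$ and $\eps^4$ are the results of \cite{S}, which we use as quoted in \S3.2. The other four entries are new, and cover all the cases left open there.

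Rescaling $\psi$ and $t$, one can set $\eps=1$ in (\ref{lat}). By a {\it higher symmetry} we mean a translation and gauge invariant flow that commutes with this equation and has the following form. It is a formal power series in $\psi,\bar\psi$, each homogeneous part of which involves finitely many sites. Its linear part has symbol $-i\lambda(k)$, where $\lambda$ is real and is not a linear combination of $1$ and $e(k)$.

\medskip\noindent
{\bf Theorem 2.} {\it There is an absolute constant $C$ such that, for every $R\ge1$, the following properties of (\ref{lat}) are equivalent:\\
i) it is the AL lattice;\\
ii) it has a higher symmetry;\\
iii) it passes the DP test at all orders;\\
iv) it passes the DP test at $O(\eps^{2N})$ for some $N\ge CR$.\\
The linear growth in $R$ is optimal: $F=|\Delta^R\psi_n|^2\Delta^R\psi_n$ passes at $O(\eps^{12R-2})$.}

\medskip
In \S2 we formulate the test and connect it with the six-wave amplitude. In \S3 we prove the two theorems; along the way we obtain a rational parametrization of the variety $Q_1=\dots=Q_5=0$, $c\neq0$, which was not expected in \cite{S}. A summary is given in \S4. The Appendix (\S5) contains the change of coordinates and the evaluation of two limits.

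\section{Multiscale expansion and the six-wave amplitude}

Write $\eps^{-2}e(\eps k)=\sum_{j\ge1}\eps^{2j-2}\omega_j(k)$, so that $\omega_j$ is a nonzero multiple of $k^{2j}$. Let $K_{2j}(u)$ be the flow of the NLS hierarchy whose linear part has symbol $-i\omega_j$, and let $\hat M_{2j}=\partial_{t_{2j}}-K_{2j}'(u)$. Following \cite{DMS,S}, set $x=n\eps$, $t_{2j}=\eps^{2j-2}t$ and
\begin{equation}\label{exp}
\psi_n=\sum_{m\ge0}\eps^{2m}u^{(2m+1)}(x,t_2,t_4,\dots),\qquad u^{(1)}=u,\qquad u_{t_{2j}}=K_{2j}(u).
\end{equation}
The coefficient of $\eps^{2m}$ in (\ref{lat}) then takes the form
\begin{equation}\label{tri}
\hat M_2u^{(2m+1)}+\hat M_4u^{(2m-1)}+\dots+\hat M_{2m}u^{(3)}=g_{2m+3},
\end{equation}
with known differential polynomials $g_{2m+3}$. We give $\partial_x^lu^{(m)}$ and its conjugate the weight $l+m$.

\medskip\noindent
{\bf Definition} \cite{DP,S}. The lattice {\it passes the DP test at $O(\eps^{2N})$} if equations (\ref{tri}), for $m\le N$, can be split into evolution equations
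\begin{equation}\label{split}
\hat M_{2j}u^{(2m+1)}=f_{2j}^{(2m+1)},\qquad 1\le m\le N,\quad 1\le j\le\max(2,N+1-m),
\end{equation}
such that $\hat M_2f_{2j}^{(2m+1)}=\hat M_{2j}f_2^{(2m+1)}$. Here $f_{2j}^{(2m+1)}$ is a gauge covariant differential polynomial in $u^{(1)},\dots,u^{(2m-1)}$ and their conjugates, of weight $2j+2m+1$. It has no linear terms, since these are secular. The compatibility condition says that the $t_2$ and $t_{2j}$ flows commute.

\medskip
To a function $\lambda(k)$ and a term with $n+1$ factors $\psi$ and $n$ factors $\bar\psi$ we associate the resonance function
\[
\Omega^\lambda=\sum_{i=1}^{n+1}\lambda(k_i)-\sum_{l=1}^{n+1}\lambda(q_l),\qquad q_{n+1}:=\sum_{i=1}^{n+1}k_i-\sum_{l=1}^nq_l .
\]
We need two elementary facts.\\
(A) For $n=1$, every $\Omega^\lambda$ is divisible by $(k_1-q_1)(k_2-q_1)$, and
\begin{equation}\label{Om}
\Omega(k_1,k_2;q_1):=\Omega^e=-8\sin\tfrac{k_1-q_1}2\,\sin\tfrac{k_2-q_1}2\,\cos\tfrac{k_1+k_2}2
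\end{equation}
is this product times an invertible power series.\\
(B) For $n\ge2$, the quadratic form $\Omega^{k^2}$ has rank $2n$, so it is irreducible. It does not divide $\Omega^{k^p}$ for $p\ge3$, as one sees at $k=(3,3,0)$, $q=(1,1,4)$, with any further wave numbers equal to zero.

Let $V$ be the complex six-wave resonant variety
\[
k_1+k_2+k_3=q_1+q_2+q_3=:K,\qquad \textstyle\sum_ie(k_i)=\sum_le(q_l).
\]
For $\{i,j,m\}=\{1,2,3\}$ put $\Omega_{il}=\Omega(k_j,k_m;q_l)$. On $V$ this equals $\Omega(q_{l'},q_{l''};k_i)$, where $\{l,l',l''\}=\{1,2,3\}$. The {\it six-wave amplitude} is the function on $V$ given by
\begin{equation}\label{A}
\A=\sum_{i,l=1}^3\frac{N_{il}}{\Omega_{il}},\qquad
\begin{aligned}
N_{il}&=T(k_j,k_m;q_l)\,T(k_i,k_j+k_m-q_l;q_{3-l}),\quad l=1,2,\\
N_{i3}&=T(k_j,k_m;k_j+k_m-q_3)\,T(q_1,q_2;k_i).
\end{aligned}
\end{equation}
It is symmetric in $k_1,k_2,k_3$ and in $q_1,q_2$. Near the origin, the equations of $V$ determine $q_1+q_2$ and $(q_1-q_2)^2$ as holomorphic functions of the free variables $(k_1,k_2,k_3,q_3)$. We therefore write $\A=\A(k_1,k_2,k_3;q_3)$.

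\medskip\noindent
{\bf Lemma 1.} {\it $\A$ is holomorphic near the origin of $\mathbb C^4$.}

\noindent{\it Proof.} Start from the identity
\[
4\prod_i\sin\tfrac{z-k_i}2=\sin\tfrac{z-K}2\sum_i\cos k_i+\cos\tfrac{z-K}2\sum_i\sin k_i-\sin\tfrac{3z-K}2 .
\]
Subtract the same identity for the $q$'s and set $z=q_l$. On $V$ this gives $\prod_i\sin\frac{q_l-k_i}2=\kappa\cos\frac{K-q_l}2$, where $4\kappa=\sum_i(\sin k_i-\sin q_i)$. Together with (\ref{Om}), it yields
\begin{equation}\label{kA}
8\kappa\A=\sum_{i,l}\Big(\tan\tfrac{K-q_l}2-\tan\tfrac{K-k_i}2\Big)N_{il}.
\end{equation}
The right side is holomorphic, and $\kappa$ is $\prod_i(q_3-k_i)$ times a unit. By symmetry, it remains to show that the right side vanishes for $q_3=k_3$. There we may take $q_i=k_i$ for all $i$. Set
\[
\tau(k,\mu)=T(k,\mu;\mu).
\]
Then $N_{12}=N_{21}=\tau(k_3,k_1)\tau(k_3,k_2)$, $N_{13}=N_{31}=\tau(k_3,k_2)\tau(k_2,k_1)$, and likewise $N_{23}=N_{32}$. The bracket in (\ref{kA}) is antisymmetric in $i,l$, so the sum is zero. $\square$

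\medskip\noindent
{\bf Lemma 2.} {\it If (\ref{lat}) passes the DP test at $O(\eps^{2N})$, the Taylor series of $\A$ has no terms of degree less than $2N$.}

\noindent{\it Proof.} Treat the conjugate fields as independent unknowns that obey the conjugate equations. Let $\theta(k)=kx-\sum_j\omega_j(k)t_{2j}$. Let $A_1,A_2,A_3,B_1,B_2$ be commuting symbols of square zero, carrying the factors $\exp i\theta(k_i)$ and $\exp(-i\theta(q_l))$ respectively, with $k_i,q_l$ indeterminates. Since $\Omega^{k^2}\not\equiv0$, the $t_2$ equations in (\ref{exp}), (\ref{split}) have a unique solution, polynomial in these symbols, in which $u$ and $\bar u$ have linear parts $\sum A_i$ and $\sum B_l$ and the corrections have none.

This solution also satisfies the $t_{2j}$ equations. Indeed, by commutativity, their residuals solve the linearized $t_2$ system. The residuals have no linear part, so they vanish by induction on the degree.

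The cubic coefficients of the solution lie in the ring $\mathcal R$ of rational functions whose denominators are products of factors $k_i-q_l$, $l=1,2$. Let $\phi_m$ be the coefficient of $A_1A_2A_3B_1B_2$ in $u^{(2m+1)}$, $m\le N$. The $t_2$ and $t_4$ equations give $\Omega^{k^2}\phi_m\in\mathcal R$ and $\Omega^{k^4}\phi_m\in\mathcal R$. By (B), $\phi_m\in\mathcal R$.

The sum (\ref{exp}), truncated at $m=N$, solves (\ref{lat}) modulo $\eps^{2N+2}$. To that accuracy, the coefficient of $A_jA_mB_l$ in $\psi$ is therefore $-4\eps^2(T/\Omega)(\eps k_j,\eps k_m;\eps q_l)$, and that of $A_iB_1B_2$ in $\bar\psi$ is $-4\eps^2(T/\Omega)(\eps q_1,\eps q_2;\eps k_i)$. The quintic part of (\ref{lat}) then reads, in $\mathcal R[[\eps]]$,
\[
\eps^{-2}\Omega^e(\eps k,\eps q)\sum_{m\le N}\eps^{2m}\phi_m\equiv16\,\eps^2\A(\eps k,\eps q)\pmod{\eps^{2N+2}},
\]
where, off $V$, $\Omega_{i3}$ is to be read as $\Omega(q_1,q_2;k_i)$ in (\ref{A}).

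Fix a generic $(k_1,k_2,k_3,q_3)$. There are functions $q_1(\eps),q_2(\eps)$, analytic at $\eps=0$ and with $q_l(0)\ne k_i$, such that $(\eps k,\eps q)\in V$. Substituting them makes the left side vanish. Hence $\A(\eps k_1,\eps k_2,\eps k_3;\eps q_3)=O(\eps^{2N})$. $\square$

\medskip
We shall use the two restrictions
\[
\A_1(k,\mu)=2\cos\mu\;\A(k,\mu,\mu;k),\qquad \A_2(k,\mu)=2\cos\mu\;\A(k,\mu,\mu;\mu).
\]
Let $\partial_1,\partial_2,\partial_3$ act on the three arguments of $T$. Let $U,U_a,U_{ab}$ be the values of $T,\partial_aT,\partial_a\partial_bT$ at $(\mu,\mu;\mu)$, so that $U_\mu=2U_1+U_3$. Define
\begin{gather*}
\rho(k,\mu)=\big((\partial_3-\partial_2)T\big)(k,\mu;\mu),\qquad \ttau=\tau(\mu,k),\qquad \tilde\rho=\rho(\mu,k),\\
\nu=\frac{\cos\mu}{\sin k-\sin\mu},\qquad \Theta=\nu\,(U_\mu+U\tan\mu)-U\nu^2 .
\end{gather*}

\noindent
{\bf Lemma 3.} {\it For every lattice (\ref{lat}),}
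\begin{align}
\A_1={}&-2(\nu\tau^2)_k+(\Theta+2U_{11}-2U_{12}-U_{33})\tau+(2U_3-\nu U)\tau_\mu-U\tau_{\mu\mu}\nonumber\\
&-T(\mu,\mu;k)\,T(\mu,\mu;2\mu-k)/e(k-\mu),\label{A1}\\
\A_2={}&-2\tau(\nu\ttau)_k+(\Theta+2\nu\rho)\ttau-\nu U(\tilde\rho+2\ttau_\mu)-U\ttau_{\mu\mu}\nonumber\\
&-T(\mu,\mu;k)\,T(k,2\mu-k;\mu)/e(k-\mu).\label{A2}
\end{align}
{\it Moreover $\A_1(\mu,\mu)=-3\K(\mu)$, where}
\begin{equation}\label{K}
\begin{gathered}
\K=UJ-U_3(U_1+U_3),\\
J=\frac{U}{4\cos^2\mu}+\frac{U_1\tan\mu+U_{11}}2+U_{12}+U_{13}+U_{33}.
\end{gathered}
\end{equation}
The proof is in the Appendix.

\section{Applying the DP test at all orders}

\subsection{The DP test and higher symmetries}

We begin with two sufficient conditions.

\medskip\noindent
{\bf Lemma 4.} {\it a) If $T$ vanishes to order $2n\ge2$ at the origin, (\ref{lat}) passes the test at $O(\eps^{4n-2})$. b) If (\ref{lat}) has a higher symmetry, it passes at all orders.}

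\noindent{\it Proof.} It suffices to find vector fields $X_j=K_{2j}+O(\eps^2)$, $j\ge1$, with three properties:
\begin{itemize}
\item the coefficient of $\eps^{2m}$, $m\ge1$, has weight $2j+2m+1$ and no linear term;
\item $\sum_j\eps^{2j-2}X_j$ is the vector field of (\ref{lat});
\item the $X_j$ commute modulo $\eps^{2N+2}$.
\end{itemize}
Indeed, inserting (\ref{exp}) in $\psi_{t_{2j}}=X_j(\psi)$ then produces (\ref{split}). We work with $\eps=1$ and with symbols that are formal power series in the wave numbers; the weights restore the powers of $\eps$. Let $X$ be the lattice field and $X^{[3]}$ its cubic symbol. Up to a fixed constant, the bracket with the linear field $-i\lambda$ multiplies a symbol by $\Omega^\lambda$.

a) Give $X_j$ the linear symbol $-i\omega_j$, the cubic symbol $X^{[3]}\Omega^{\omega_j}/\Omega^e$, and no other terms. The quotient is a power series by (A). Then $\sum X_j=X$, and the cubic part of $[X_i,X_j]$ vanishes. The quintic part is quadratic in $T$, hence $O(\eps^{4n})$.

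b) Let $Y$ be the symmetry. Subtracting multiples of $i\psi$, $\psi_x$ and $X$, we may assume that $\lambda$ begins with a nonzero multiple of $k^p$, $p\ge3$. In degrees $\ge5$ the power series $\Omega^e$ and $\Omega^\lambda$ are coprime, because their lowest terms are coprime by (B).

Start $X_j$ as in a). It commutes with $X$ and $Y$ through degree 3, since $\Omega^eY^{[3]}=\Omega^\lambda X^{[3]}$. Suppose that $[X,X_j]$ and $[Y,X_j]$ vanish below some degree $\ge5$, and have symbols $S$ and $S'$ in that degree. The Jacobi identity gives $\Omega^\lambda S=\Omega^eS'$. So $S/\Omega^e=S'/\Omega^\lambda$ is a power series, and one correction to $X_j$ removes both $S$ and $S'$. By induction we obtain $X_j$ commuting with $X$.

A field without linear part that commutes with $X$, or with $K_2$, is zero, as its term of lowest degree shows. This has the following consequences. The $X_j$ commute with each other and are invariant under $x\to-x$, so only odd weights occur. The part of $X_j$ of lowest weight commutes with $K_2$, so it contains the linear term and equals $K_{2j}$. Finally, $\sum X_j=X$. $\square$

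\subsection{C- and S-integrability at $O(\eps^4)$}

Until \S3.5 we take $R=1$. In the coordinates (\ref{T}), Lemmas 1--3 of \cite{S} read as follows (see the Appendix).

The test is passed at $O(\eps^2)$ iff $c\Lambda=0$. If $c=0$, it is passed at $O(\eps^4)$ iff $b_1+b_2=b_3=b_4=0$. If $c\ne0$ and $\Lambda=0$, it is passed at $O(\eps^4)$ iff the following five forms vanish:
\begin{equation}\label{Q}
\begin{aligned}
Q_1={}&c\,[8d_1-8d_3+2b_2+2b_4]+24b_4(b_2+b_4),\\
Q_2={}&c\,[16d-6b_2-2b_3-8b_4]+8(2b_3^2+2b_2b_3+2b_2b_4+6b_3b_4+5b_4^2),\\
Q_3={}&c\,[-8d-24(d_2+d_4)+12b_2+10b_3+10b_4]\\&+8(2b_3^2+2b_2b_3+2b_2b_4-b_4^2),\\
Q_4={}&c\,[16d_2-48d_3+8d_4-14b_2-2b_3-12b_4]\\&+8(6b_4^2+4b_3b_4-b_2b_4-4b_2b_3),\\
Q_5={}&c\,[-8(d+d_2+d_4)+4b_2+2b_3+2b_4]-8b_4(2b_2+4b_3+5b_4).
\end{aligned}
\end{equation}
In this form the equations can be solved. Using $\Lambda=0$,
\begin{equation}\label{conic}
Q_2-Q_3+3Q_5=6\,[\,b\,(c+8b_4)+4b_4^2\,].
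\end{equation}
Thus, for $c\ne0$, all solutions are obtained by choosing $c,b_3,b_4,h$ freely, with $c+8b_4\ne0$, and setting
\[
b=-\frac{4b_4^2}{c+8b_4},\qquad b_2=-b-b_3-2b_4 .
\]
The equations $Q_2=0$, $Q_3=0$, $Q_1=0$, $Q_4=0$ then give in turn $d$, $d_2+d_4$, $d_1-d_3$ and $d_3$, each by a division by $c$. This is a rational parametrization.

\subsection{S-integrability at $O(\eps^6)$}

Write $e=e(k)$, $s=\sin k$, $E=e(\mu)$ and $r=1-e/4$, so that $s^2=er$. From (\ref{T}),
\begin{equation}\label{tau}
\begin{aligned}
\tau&=\sigma_0(E)+s\sin\mu\,[b_2+b_3+(d_2+d_4)E]+e\,\sigma_1(E),\\
\rho&=2\sin\mu\,[b_4-b_1+(d_3-d_1)e]+s\,[(b_3-b_2)\cos\mu+(d_4-d_2)E],
\end{aligned}
\end{equation}
where
\[
\sigma_0(E)=c+(b_1+b_3+b_4)E+(d_3-\tfrac14b_3)E^2,\qquad \sigma_1(E)=b_1+dE+\hat hE^2 .
\]
Up to $O(\mu^2)$, the other ingredients of (\ref{A1}) are
\begin{gather*}
U=c,\qquad U_\mu=2(2b_1+b_2+2b_3+b_4)\mu,\qquad U_3=2(b_3+b_4)\mu,\\
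2U_{11}-2U_{12}-U_{33}=4b_1-2b_2-2b_4,\qquad \nu=s^{-1}+\mu s^{-2},\\
\frac{T(\mu,\mu;k)\,T(\mu,\mu;2\mu-k)}{e(k-\mu)}=\frac{(c+b_4e)^2}e+2\mu s\Big(\frac{c^2}{e^2}-b_4^2\Big).
\end{gather*}
Substituting, and decomposing into partial fractions in $e$, we find
\begin{equation}\label{A1ex}
\A_1(k,0)=-3c\Lambda-2I_2e-\frac{I_1e^2}{16r},\qquad
\partial_\mu\A_1(k,0)=2s\Big(I_4+\frac{I_3}r-\frac{I_1}{4r^2}\Big),
\end{equation}
with
\begin{align*}
I_1&=b(8b+c),\\
I_2&=\tfrac18I_1+\tfrac12b_4^2+b_1(b_2+b_4)+cd,\\
I_3&=b_1(2b+b_2+2b_3+b_4)-cd,\\
I_4&=(b_2+b_3)(c-2b-b_2+2b_3+b_4)-3c(d_2+d_4)+b_4^2 .
\end{align*}
The lowest terms give an independent check against \cite{S}. The constant term is the $O(\eps^2)$ constraint, and for $\Lambda=0$ one has $16I_2=Q_2$ and $8(I_3+I_4)-2I_1=Q_3$.

\medskip\noindent
{\bf Lemma 5.} {\it If $c\ne0$ and the test is passed at $O(\eps^6)$, the lattice is AL.}

\noindent{\it Proof.} All conditions are homogeneous in $T$, so we may set $c=1$. We have $\Lambda=Q_j=0$. By Lemma 2, the functions $\A_1,\A_2,\K$ have no terms of degree less than 6.

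{\it Step 1.} Formulas (\ref{A1ex}) give $I_1=I_2=0$ and then $I_3=0$. Hence
\[
b(8b+1)=0,\qquad 0=I_2+I_3=\tfrac12b_4(b_4-4b_1).
\]
If $b=-\frac18$, then $b_4$ is $0$ or $-\frac32$, and (\ref{conic}) is nonzero in both cases. So $b=0$, and (\ref{conic}) gives $b_4=0$. With $\xi=b_3$, the parametrization of \S3.2 yields
\[
b_1=-\tfrac14,\quad b_2=-\xi,\quad d_1=\tfrac12\xi^2+\tfrac38\xi,\quad d_3=\tfrac12\xi^2+\tfrac18\xi,\quad d_4=-d_2=2d_1 .
\]
Only $\xi$ and $\hat h$ remain, and the AL lattice is $\xi=\hat h=0$.

{\it Step 2.} Now (\ref{tau}) becomes
\begin{gather*}
\tau=\sigma_0(E)+e\,\sigma_1(E),\qquad \rho=\tfrac12(1-\xi e)\sin\mu+2s(\xi\cos\mu+d_4E),\\
\sigma_0(E)=1+(\xi-\tfrac14)E+(\tfrac12\xi^2-\tfrac18\xi)E^2,\qquad \sigma_1(E)=-\tfrac14-\tfrac14\xi E+\hat hE^2 .
\end{gather*}
Let $W(e)=T(k,-k;0)=1+(\xi-\frac12)e+d_3e^2$. Up to $O(\mu^2)$,
\begin{gather*}
\Theta=-s^{-2}+2\mu(\xi s^{-1}-s^{-3}),\qquad T(\mu,\mu;k)=1+2\xi\mu s,\\
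T(k,2\mu-k;\mu)=W-2\mu sW',\qquad e(k-\mu)=e-2\mu s .
\end{gather*}
With $\sigma_0,\sigma_1$ evaluated at $e$, formula (\ref{A2}) gives
\begin{align}
\A_2(k,0)={}&-4r\sigma_0'+\frac{\sigma_0-W}e+\Big(4\xi-1-\frac1{4r}\Big)\sigma_0-\frac12-2\sigma_1\nonumber\\
={}&\big(2\xi^3-\tfrac18\xi^2-\tfrac5{32}\xi-2\hat h\big)e^2+O(e^3),\label{c1}\\[4pt]
s\,\partial_\mu\A_2(k,0)={}&-4r\sigma_0'+\Big(\frac2e+6\xi-1-\xi e-\frac1{2r}\Big)\sigma_0-\frac12-2\xi\nonumber\\
&+(\xi-2d_4)e-4\sigma_1-2r\Big(\xi W+\frac1e-d_3e\Big)\nonumber\\
={}&\big(2\xi^3-\tfrac32\xi^2-\tfrac14\xi-4\hat h\big)e^2+O(e^3).\label{c2}
\end{align}

{\it Step 3.} In (\ref{K}), with $\sigma_0,\sigma_1$ evaluated at $E$, we have
\begin{gather*}
U=\sigma_0+E\sigma_1,\quad U_1=2\sigma_1\sin\mu,\quad U_{11}=2\sigma_1\cos\mu,\quad U_{12}+U_{13}=4\sigma_1'\sin^2\mu,\\
U_3=\sin\mu\,[2\xi+(2\xi^2-\tfrac12\xi)E+O(E^2)],\\
U_{33}=4\xi^2E+(2\hat h+\tfrac14\xi-\xi^2)E^2+O(E^3).
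\end{gather*}
Therefore, up to $O(E^3)$,
\begin{align}
J&=(4\xi^2-\xi)E+(11\hat h-\tfrac78\xi^2+\tfrac{17}{32}\xi)E^2,\nonumber\\
U_3(U_1+U_3)&=(4\xi^2-\xi)E+(8\xi^3-5\xi^2+\tfrac12\xi)E^2,\nonumber\\
\K&=\big(11\hat h-4\xi^3+\tfrac98\xi^2+\tfrac{17}{32}\xi\big)E^2 .\label{c3}
\end{align}

{\it Step 4.} The coefficients displayed in (\ref{c1}), (\ref{c2}), (\ref{c3}) must vanish. The first gives $\hat h=\xi^3-\frac1{16}\xi^2-\frac5{64}\xi$, and the other two become
\[
\xi\,(32\xi^2+20\xi-1)=0,\qquad \xi\,(4\xi+1)(16\xi-3)=0 .
\]
Their only common root is $\xi=0$, and then $\hat h=0$. $\square$

\subsection{C-integrability from $O(\eps^6)$ to $O(\eps^{12})$}

{\bf Lemma 6.} {\it Let $c=0$ and $b_1+b_2=b_3=b_4=0$. The test fails first at $O(\eps^6)$ if $b_1\ne0$; at $O(\eps^8)$ if $b_1=0$ and some $d_j\ne0$; and at $O(\eps^{12})$ if $h$ is the only nonzero coefficient.}

\noindent{\it Proof.} If $b_1\ne0$, then $I_1=8b_1^2\ne0$, and (\ref{A1ex}) contradicts Lemma 2 for $N=3$.

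Let all $b_j$ vanish. By Lemma 4a the test is passed at $O(\eps^6)$. Suppose that it is passed at $O(\eps^8)$, so that the terms of degree 6 in $\A_1,\A_2,\K$ vanish. To find these terms we replace $\nu$ by $(k-\mu)^{-1}$, $e(k-\mu)$ by $(k-\mu)^2$, and $T$ by its quartic part. For that part,
\begin{gather*}
\tau=dk^2\mu^2+(d_2+d_4)k\mu^3+d_3\mu^4,\qquad \rho=2(d_3-d_1)k^2\mu+(d_4-d_2)k\mu^2,\\
T(\mu,\mu;k)=d_1\mu^4+2d_2k\mu^3+(2d_3+d_4)k^2\mu^2,\\
T(k,-k;0)=d_1k^4,\qquad U_{12}=(4d_1+4d_2+d_4)\mu^2 .
\end{gather*}
The coefficients of $k^5\mu$ and $k^4\mu^2$ in $\A_2$, of $k^2\mu^4$ in $\A_1$, and of $\mu^6$ in $\K$ are, respectively,
\begin{align*}
C_1&=4d_3(d_3-d_1),\\
C_2&=2d_3(d_4-d_2-3d)+4(d_3-d_1)(d_2+d_3+d_4)-d_1(2d_3+d_4),\\
C_3&=d\,(-12d_1-6d_2+6d_3+2d_4)-(2d_3+d_4)^2,\\
C_4&=(d_1+2d_2+2d_3+d_4)(5d_1+8d_2+9d_3+5d_4)\\
&\quad-2(d_2+2d_3+d_4)(2d_1+5d_2+6d_3+3d_4).
\end{align*}
Suppose $d_3\ne0$. By $C_1=0$ and homogeneity we may take $d_1=d_3=1$. Then $d_2=d-2$, and $C_2=0$ gives $d_4=8d-2$. Now $C_3=2d(1-27d)$ and $C_4=4-4d-42d^2$, which have no common root.

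So $d_3=0$, and $C_2=-d_1(4d_2+5d_4)$. If $d_1=0$, then $C_3=-5d_2^2-(d_2-d_4)^2$. If instead $(d_2,d_4)=(-5z,4z)$, then $C_3=-(12d^2+22dz+16z^2)$. Both forms are negative definite, so all $d_j$ vanish. This proves the second assertion.

Finally let $T=he_1e_2e_q$, that is, $F=-2h|\Delta\psi_n|^2\Delta\psi_n$. By Lemma 4a the test is passed at $O(\eps^{10})$. To leading order $U=h\mu^6$, $J=11h\mu^4$ and $U_1=U_3=2h\mu^5$. Hence $\K=3h^2\mu^{10}+\cdots$, and by Lemma 2 the test fails at $O(\eps^{12})$. $\square$

\medskip
The AL lattice has the well-known higher symmetry $(1+c|\psi_n|^2)(\psi_{n+1}-\psi_{n-1})$, the discrete modified Korteweg--de Vries flow of its hierarchy \cite{AL}. By Lemma 4b it passes at all orders. Together with \S3.2 and Lemmas 5 and 6, this proves Theorem 1.

\subsection{Interactions of arbitrary range}

We now use the variables $x_i=\exp(ik_i)$, $y_l=\exp(iq_l)$, in which $T$ is a Laurent polynomial. With $P=x_1x_2x_3$ and $Q=P/y_3$, the equations of $V$ read
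\begin{equation}\label{V}
y_1y_2=Q,\qquad y_1+y_2=\frac{Q}{1+Q}\Big(\sum_i(x_i+x_i^{-1})-y_3-y_3^{-1}\Big).
\end{equation}
So $\A$ is a rational function of $(x_1,x_2,x_3,y_3)$.

\medskip\noindent
{\bf Lemma 7.} {\it If $\A\equiv0$, then $F$ involves nearest neighbours only.}

\noindent{\it Proof.} Let $R_1$ and $R_2$ be the largest values of $\alpha$ and of $\gamma$ among the nonzero $F_{\alpha\beta\gamma}$. By isotropy the actual range is $R=\max(R_1,R_2)$. Suppose $R\ge2$. In $T(x_1,x_2;y)$, let $\Phi(x_2,y)\ne0$ be the coefficient of $x_1^{R_1}$, and let $\Psi(x_1,x_2)\ne0$ be the coefficient of $y^{-R_2}$.

Fix generic $x_2,x_3,y_1$ and let $x_1=L\to\infty$. By the implicit function theorem in $1/L$, $V$ has a branch with $y_2=x_2x_3/y_1+O(1/L)$ and $y_3=L+O(1)$. On it $Q\to x_2x_3$, and the nine terms of (\ref{A}) behave as follows.

The four terms with $i=1$, $l\le2$ or with $i\ge2$, $l=3$ are $O(L^{R_1})$.

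The term $i=1$, $l=3$ is asymptotic to
\begin{equation}\label{sep}
L^{2R_2-1}\,\frac{Q^{1-R_2}}{1+Q}\,\Psi(x_2,x_3)\,\Psi(y_1^{-1},y_2^{-1}).
\end{equation}

For $\{i,j\}=\{2,3\}$ and $l\le2$, the term $(i,l)$ is asymptotic to
\[
L^{2R_1-1}\,\Phi(x_j,y_l)\,\Phi(x_i,y_{3-l})\,\frac{z^{R_1}}{z-1},\qquad z=x_j/y_l .
\]

Since $2R-1>R$, the first four terms do not contribute at order $L^{2R-1}$. If $R_1<R$, nothing can cancel (\ref{sep}). So $R_1=R$. Adding the last four terms in pairs, we obtain $L^{2R-1}$ times
\begin{equation}\label{ker}
\Phi(x_2,y_1)\Phi(x_3,y_2)\,\chi(x_2/y_1)+\Phi(x_2,y_2)\Phi(x_3,y_1)\,\chi(x_2/y_2),
\end{equation}
where $\chi(z)=\sum_{|n|<R}z^n$.

Put $x_{2,3}=\vartheta v^{\pm1}$ and $y_{1,2}=\vartheta w^{\pm1}$. The expression (\ref{ker}) is either zero or cancelled by (\ref{sep}). In both cases, for each $\vartheta$, it is a kernel in $(v,w)$ of rank at most one. The same holds for its leading coefficient as $\vartheta\to\infty$. If $y^m\Phi_0(x/y)$ is the homogeneous part of $\Phi$ of highest degree, that coefficient is
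\[
\Gamma(v/w)+\Gamma(vw)=2\Gamma_0+\sum_{n>0}\Gamma_n(v^n+v^{-n})(w^n+w^{-n}),
\]
where $\Gamma(z)=\Phi_0(z)\Phi_0(1/z)\chi(z)=\sum_n\Gamma_nz^n\ne0$. Its rank is the number of nonzero $\Gamma_n$ with $n\ge0$. Hence $\Gamma$ is a nonzero multiple of $z^n+z^{-n}$ for a single $n\ge0$.

But $\chi$, and therefore $\Gamma$, vanishes at a primitive $(2R-1)$-th root of unity $z_0$. This gives $z_0^{2n}=-1$, which is impossible for a root of odd order. $\square$

\medskip\noindent
{\it Proof of Theorem 2.} We have seen that i) implies ii) and that ii) implies iii). Clearly iii) implies iv).

Assume iv), and multiply the right side of (\ref{kA}) by $\prod_i(P+x_i)(P+y_i)$. The result is a Laurent polynomial in the $x_i,y_l$, symmetric in $y_1,y_2$, with exponents $O(R)$. Eliminate $y_1,y_2$ by (\ref{V}) and multiply by a power $O(R)$ of $1+Q$. We obtain a Laurent polynomial in $(x_1,x_2,x_3,y_3)$ whose exponents are bounded by $C'R$, with $C'$ absolute.

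By Lemma 2, this polynomial vanishes to order at least $2N$ at $(1,1,1,1)$. If it is nonzero, its order of vanishing is at most $8C'R$, because a monomial factor turns it into an ordinary polynomial of at most that degree. Thus $N>4C'R$ implies $\A\equiv0$. By Lemma 7 the lattice belongs to the family (\ref{T}). If also $N\ge6$, it is AL by Theorem 1.

The last assertion of Theorem 2 is Lemma 4a with $2n=6R$. $\square$

\section{Summary of the results and open problems}

For nearest-neighbour cubic discretizations of NLS we have found the exact order at which each lattice fails the DP test. The test ends at $O(\eps^6)$ when $c\ne0$ and at $O(\eps^{12})$ when $c=0$, and both orders are attained. The two S-integrable candidates of \cite{S} fail at $O(\eps^6)$. Neither they nor any nonlinear member of the C-integrable candidate family has a higher symmetry. Longer interactions produce no new integrable case, although they can postpone the first obstruction to an order proportional to their range.

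These results concern the formal test and the existence of symmetries. We have not proved estimates on the distance between solutions of (\ref{lat}) and of NLS. Natural next problems are the best constant in Theorem 2, complex or anisotropic coefficients, and higher order discretizations of $u_{xx}$, for which nontrivial four-wave resonances also enter.

\section{Appendix}

{\bf The coordinates of \cite{S}.} The parameters used there are
\begin{gather*}
a_1=\tfrac12F_{000},\quad a_2=2F_{100},\quad a_3=F_{001},\quad a_4=2F_{101},\quad a_5=2F_{1,0,-1},\\
a_6=F_{110},\quad a_7=F_{1,-1,0},\quad a_8=F_{111},\quad a_9=F_{1,1,-1},\quad a_{10}=2F_{1,-1,1}.
\end{gather*}
Comparison with (\ref{T}) gives $\sum a_j=c$ and
\begin{gather*}
a_2=-4b_1-8d_1-8d_3-16h,\qquad a_3=-2b_4-8d_3-8h,\\
a_{4,5}=4d_3+8h\pm(b_3+2d_2),\qquad a_{6,7}=2d_1+4h\mp(\tfrac12b_2+d_4),\\
a_{8,9}=\tfrac12d_4-2h\mp d_2,\qquad a_{10}=-d_4-4h .
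\end{gather*}
Under this substitution, the linear form in equation (10) of \cite{S} becomes $4\Lambda$. The four forms in its equation (11) become $c$, $c+2b_4$, $2b_3$ and $-4(b_1+b_2+b_4)-6b_3$. Its quadratic forms (54)--(58) become (\ref{Q}) once $b_1$ is eliminated by $\Lambda=0$; the square bracket in each $Q_j$ is the coefficient of $a_2$ in the original form.

\medskip\noindent
{\bf Proof of Lemma 3.} Take $(k_1,k_2,k_3)=(k,\mu,\mu)$, with $k\ne\mu$ small. Let the $q$'s be $\mu+\zeta$, $\mu+\zeta'$ and $k-\delta$, in an order specified below, where $\delta=\zeta+\zeta'$. The equations of $V$ give $\delta=\nu\zeta^2+O(\zeta^3)$. By Lemma 1, $\A_1$ and $\A_2$ are limits of $2\cos\mu\,\A$ as $\zeta\to0$.

We write $\simeq$ for equality up to $o(1)$, and put $\Pi=-(4\sin\frac\zeta2\sin\frac{\zeta'}2)^{-1}$. Then
\[
\frac1\zeta+\frac1{\zeta'}\simeq-\nu,\qquad \delta\Pi\simeq\nu,\qquad \zeta\Pi\simeq-\frac1{\zeta'},\qquad \frac1{e(\zeta)}+\frac1{e(\zeta')}\simeq2\Pi+\nu^2 .
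\]
The singular denominators are of three kinds:
\begin{gather*}
\frac{2\cos\mu}{\Omega(\mu,\mu;\mu+\zeta)}=-\frac1{e(\zeta)},\qquad
\Pi_1:=\frac{2\cos\mu}{\Omega(\mu+\zeta,\mu+\zeta';\mu)}\simeq\Pi+\frac\nu2\tan\mu,\\
D(\zeta):=\frac{2\cos\mu}{\Omega(k,\mu;\mu+\zeta)}\simeq\frac\nu\zeta+\frac{\nu^2-\nu_k}2 .
\end{gather*}
In particular $D(\zeta)+D(\zeta')\simeq-\nu_k$.

For $\A_1$, take $(q_1,q_2,q_3)=(\mu+\zeta,\mu+\zeta',k-\delta)$. Let $H=(\partial_3T)(k,\mu;\mu)$, and let $\sum'$ denote the sum over the exchange $\zeta\leftrightarrow\zeta'$. The groups $(i=1,\,l\le2)$, $(i\ge2,\,l=3)$ and $(i\ge2,\,l\le2)$ contribute, respectively,
\begin{align*}
&-{\sum}'\,T(\mu,\mu;\mu+\zeta)\,T(k,\mu-\zeta;\mu+\zeta')/e(\zeta)\\
&\quad\simeq-U\tau(2\Pi+\nu^2)+\nu(U_3\tau-U\tau_\mu-2UH)-U_{33}\tau+2U_3\tau_\mu-U\tau_{\mu\mu},\\[3pt]
&2\,T(k,\mu;\mu+\delta)\,T(\mu+\zeta,\mu+\zeta';\mu)\,\Pi_1\\
&\quad\simeq U\tau(2\Pi+\nu\tan\mu)+2\nu UH+2\tau(\nu U_1+U_{11}-U_{12}),\\[3pt]
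&2{\sum}'\,T(k,\mu;\mu+\zeta)\,T(k-\zeta,\mu;\mu+\zeta')\,D(\zeta)\simeq-2\nu_k\tau^2-4\nu\tau\tau_k .
\end{align*}
The remaining term, $i=1$, $l=3$, is regular and gives the second line of (\ref{A1}). The sum is (\ref{A1}).

For $\A_2$, take $(q_1,q_2,q_3)=(\mu+\zeta,k-\delta,\mu+\zeta')$. Let $\tilde H=(\partial_3T)(\mu,k;k)$, so that $2\tilde H=\ttau_k+\tilde\rho$. The groups $(i=1,\,l\ne2)$, $(i\ge2,\,l=2)$ and $(i\ge2,\,l\ne2)$ contribute
\begin{align*}
&-\frac{T(\mu,\mu;\mu+\zeta)\,T(k,\mu-\zeta;k-\delta)}{e(\zeta)}-\frac{T(\mu,\mu;\mu-\zeta')\,T(\mu+\zeta,k-\delta;k)}{e(\zeta')}\\
&\quad\simeq-U\ttau(2\Pi+\nu^2)-U_3\ttau\Big(\frac1\zeta-\frac1{\zeta'}\Big)+\nu U(\ttau_k-2\ttau_\mu)-U_{33}\ttau-U\ttau_{\mu\mu},\\[3pt]
&2\,T(k,\mu;k-\delta)\,T(\mu,\mu+\delta;\mu+\zeta)\,\Pi_1\\
&\quad\simeq U\ttau(2\Pi+\nu\tan\mu)-2U_3\ttau/\zeta'+2\nu(U_1\ttau-U\tilde H)+U_{33}\ttau,\\[3pt]
&2\,T(k,\mu;\mu+\zeta)\,T(\mu,k-\zeta;k-\delta)\,D(\zeta)\\
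&\quad+2\,T(k,\mu;k-\zeta')\,T(\mu+\zeta,k-\delta;\mu)\,D(\zeta')\simeq-2\tau(\nu\ttau)_k+2\nu\rho\ttau .
\end{align*}
Adding the regular term $i=1$, $l=2$, we obtain (\ref{A2}).

Finally, put $z=k-\mu$ and insert in (\ref{A1}) the expansions
\begin{gather*}
\nu=z^{-1}+\tfrac12\tan\mu+(\tfrac16+\tfrac14\tan^2\mu)z+\cdots,\qquad 1/e(z)=z^{-2}+\tfrac1{12}+\cdots,\\
\tau=U+U_1z+\tfrac12U_{11}z^2+\cdots,\qquad \tau_\mu=U_1+U_3+(U_{12}+U_{13})z+\cdots,\\
\tau_{\mu\mu}=U_{11}+2U_{13}+U_{33}+\cdots,\\
T(\mu,\mu;\mu+z)\,T(\mu,\mu;\mu-z)=U^2+(UU_{33}-U_3^2)z^2+\cdots .
\end{gather*}
The constant term is $-3\K$. $\square$

\end{document}
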